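\documentclass[10pt,a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\divi}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
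\newcommand{\hCH}{\widehat{\CH}}
\newcommand{\bCH}{\overline{\CH}}
\newcommand{\pair}[2]{\left<#1,#2\right>}

\title{Numerical equivalence of $\mathbb R$-cycles and Hodge index theorem\\ in codimension two for arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Let $X$ be a regular projective arithmetic variety whose generic fiber has a representable Chow group of zero-cycles, for instance a rationally connected variety or a surface of geometric genus zero. The dimension and the bad fibers are arbitrary. We prove that numerically trivial arithmetic $\R$-cycles of dimension one or of codimension two on $X$ are rationally trivial, and that the Hodge index conjecture of Gillet and Soul\'e holds on $X$ in codimension two.

In particular, the intersection pairing with arithmetic divisors is non-degenerate in both arguments, and all the arithmetic standard conjectures hold for $X$ in relative dimension at most three. We also give a Shioda-Tate formula for the second Arakelov-Chow space.
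\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

On a smooth complex projective variety of dimension $n$ with an ample class $H$, every nonzero primitive algebraic class $x$ of codimension $q\le n/2$ satisfies the \emph{Hodge index inequality}
\begin{equation}\label{HR}
(-1)^q\deg\left(x^2\cdot H^{n-2q}\right)>0\,.
\end{equation}

\begin{rem}
The class $x$ in \eqref{HR} lives in cohomology. The inequality fails in the Chow group, which usually contains many numerically trivial cycles. Over a number field, heights are expected to detect all of them.
\end{rem}

H. Gillet and C. Soul\'e made this expectation precise in \cite{GS94}. Let $X$ be a regular projective arithmetic variety of relative dimension $d$ over the ring of integers of a number field $K$. Their \emph{arithmetic standard conjectures} are the three statements below. In the last two, $2q\le d+1$ and $\widehat A$ is the class of a given ample line bundle with a suitable positive metric.
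\begin{enumerate}[{(C}1)]
\item The pairing $\hCH^q_\R(X)\times\hCH^{d+1-q}_\R(X)\to\R$ is non-degenerate.
\item Multiplication by $\widehat A^{d+1-2q}$ is an isomorphism $\hCH^q_\R(X)\to\hCH_\R^{d+1-q}(X)$.
\item If $\widehat x\in\hCH^q_\R(X)$ is nonzero and $\widehat x\cdot\widehat A^{d+2-2q}=0$, then $(-1)^q\big<\widehat x^2,\widehat A^{d+1-2q}\big>>0$.
\end{enumerate}

For $d=1$ they follow from the work of G. Faltings \cite{Fal84} and P. Hriljac \cite{Hri85}. A. Moriwaki proved (C3) for $q=1$ in \cite{Mor96}, and P. Dolce and R. Gualdi showed in \cite{DG20} that for $q=1$ the pairing has no kernel in the argument of divisors. They left open the other argument, observing that it would follow from the surjectivity in (C2). In higher codimension the conjectures have been verified for projective spaces \cite{Kue95}, for smooth cellular schemes \cite{KM00} and, with the invariant metric, for Grassmannians of lines \cite{KT01}. They have also been related to conjectures of Grothendieck and Beilinson in \cite{Tak98} and \cite{Zha20}.

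\vspace{\baselineskip}

We say that $X$ has \emph{representable zero-cycles} if the Albanese map of the complex variety $X_\C$ is injective, up to torsion, on classes of zero-cycles of degree zero. This is a birational condition on the generic fiber. It holds for all rationally connected varieties, and in particular for Fano varieties. It also holds for surfaces with $p_g=0$, by \cite{BKL76} when they are not of general type and by the recent preprint \cite{OAI26} in general. Our proofs do not use that preprint, which only enlarges the list of examples.

In Theorem~\ref{num} and Corollary~\ref{lef} we answer the question left open in \cite{DG20} for these varieties.

\begin{thm*}
Suppose that $X$ has representable zero-cycles. A numerically trivial arithmetic $\R$-cycle on $X$ of codimension $d$ or $2$ is rationally trivial. For $q=1$, statement \textup{(C1)} holds, and \textup{(C2)} holds for every ample arithmetic divisor.
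\end{thm*}

Our main result is Theorem~\ref{hodge}, which takes the arithmetic Hodge index theorem one step beyond divisors. For an ample arithmetic divisor $\widehat A$ and a real number $c\ge0$, let $\widehat A_c$ be obtained by adding $c$ to its Green function.

\begin{thm*}
Suppose that $X$ has representable zero-cycles and that $d\geq3$. There is $c_0\ge0$ such that, for all $c\ge c_0$ and all nonzero $\widehat x\in\hCH^2_\R(X)$ with $\widehat x\cdot\widehat A_c^{d-2}=0$,
\[
\pair{\widehat x^2}{\widehat A_c^{d-3}}>0\,.
\]
One can take $c_0=0$ if $d=3$, or if $X_K$ has no nonzero primitive algebraic class of codimension two.
\end{thm*}

It follows that (C1), (C2) and (C3) hold in every codimension when $d\le 3$, and that (C3) does when $d=4$. Along the way we prove in Theorem~\ref{ST} a counterpart of the arithmetic Shioda-Tate formula of \cite{DG20}:
\begin{equation}\label{introST}
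\dim\big(\bCH^2_\R(X)\big)=\rk\big(\mathrm J^2(K)\big)+\rho_2+\rk(\NS(X_K))+\sum_{\p\neq(0)}\nu_\p\,.
\end{equation}
Its terms are the following:
\begin{itemize}
\item $\bCH^2_\R(X)$ is the space of classes of codimension two with harmonic curvature.
\item $\mathrm J^2$ is an abelian variety over $K$, isogenous over $\C$ to the intermediate Jacobian of $H^3(X_\C)$.
\item $\rho_2$ is the rank of the group of cycles of codimension two on $X_K$ modulo homological equivalence.
\item $\nu_\p$ is the rank of the intersection pairing on $X$ between the cycles of dimension $d-1$ and those of dimension $2$ contained in the fiber $X_\p$. It vanishes if $X_\p$ is smooth.
\end{itemize}

The proofs draw on several earlier ideas. We spread over the ring of integers the decomposition of the diagonal of S. Bloch and V. Srinivas \cite{BS83}, by means of alterations \cite{dJ96}. The comparison with N\'eron-Tate heights goes back to \cite{Blo84} and \cite{Kue96}, and the scaling of the metric to \cite{KM00}. The main work is a Hodge index theorem, with its equality case, on an arbitrary fiber of a regular model (Theorem~\ref{local}). For semistable fibers, statements of this type were deduced in \cite{BGS97} from standard conjectures on the strata. Here the polarization ceases to be ample on a semistable alteration. We approach it by ample classes, as is done in \cite{dCM05} for complex varieties, and we bound the error by an energy on the dual graph.

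We do not prove the conjectures in general. When $p_g>0$, statement (C1) for $q=1$ contains the Bloch-Beilinson conjecture on zero-cycles of surfaces over number fields. We also say nothing about cycles that are nonzero in the Griffiths group, for which see \cite{Gu26}. Finally, in codimension three (C1) for models of projective spaces already implies an open conjecture over finite fields (Remark~\ref{sharp}).

\section{Arithmetic intersection theory}

By an \emph{arithmetic variety} we mean a regular integral scheme which is projective and flat over $\mathbb Z$. Throughout the paper, $X$ is an arithmetic variety over $B=\spec O_K$ of relative dimension $d\ge2$, with geometrically integral generic fiber $X_K$. Any arithmetic variety has a geometrically integral generic fiber over a suitable number field. We write $X(\C)$ for the union of the complex fibers, and $f_\p$ for the number of irreducible components of $X_\p$. A subscript $K$ denotes restriction to the generic fiber.

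\subsection{The pairing on homologically trivial cycles}

Let $Y$ be an arithmetic variety of relative dimension $m$. We use the arithmetic Chow spaces $\hCH^q_\R(Y)$ of \cite{GS90,GS94}, with the conventions of \cite[section~1.1]{DG20}. The curvature of $\widehat x$ is denoted by $\omega(\widehat x)$, and its underlying class by $\zeta(\widehat x)\in\CH^q_\R(Y)$. The map $\zeta$ is onto. Its kernel consists of the classes $a(\eta)=(0,\eta)$, where $\eta$ is a smooth form of real type and of bidegree $(q-1,q-1)$. One has
\begin{equation}\label{aeta}
\omega(a(\eta))=dd^c\eta\,,\qquad a(\eta)\cdot\widehat y=a(\eta\wedge\omega(\widehat y))\,,\qquad\pair{a(\eta)}{\widehat y}=\frac12\int_{Y(\C)}\eta\wedge\omega(\widehat y)\,,
\end{equation}
where $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We call $\widehat x$ \emph{flat} if $\omega(\widehat x)=0$.

\begin{defin}
We denote by $M^q(Y)\subseteq\CH^q_\R(Y)$ the subspace of classes that vanish in the cohomology of $Y(\C)$. We denote by $V^q(Y)\subseteq M^q(Y)$ the subspace spanned by vertical cycles, which is the kernel of the restriction to the generic fiber.
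\end{defin}

The elements of $M^q(Y)$ are exactly those admitting a flat lift. By \eqref{aeta}, the pairing of two flat classes depends only on their images under $\zeta$. This defines Beilinson's pairing \cite{Bei87}
\[
\pair{\;}{\,}\colon M^q(Y)\times M^{m+1-q}(Y)\longrightarrow\R\,.
\]
Multiplication by a divisor class preserves $M^\ast(Y)$ and $V^\ast(Y)$, and it is self-adjoint. On a variety over a finite field, we normalize the degree of a closed point $P$ to be $\log\#k(P)$.

\begin{lem}\label{proj}
Let $f\colon W\to Y$ be a morphism, and let $x\in M^q(Y)$.
\begin{enumerate}[{(1)}]
\item If $W$ is an arithmetic variety, then $f^\ast$ and $f_\ast$ preserve $M^\ast$ and $V^\ast$, and $\pair{f^\ast x}{w}=\pair{x}{f_\ast w}$ for every $w\in M^\ast(W)$ of dimension $q$.
\item If $W$ is smooth and projective over a finite field, then $\deg(f^\ast x\cdot w)=\pair{x}{f_\ast w}$ for every $q$-cycle $w$ on $W$.
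\end{enumerate}
\end{lem}
\begin{proof}
The pairing of a flat class $\widehat x$ with any lift of a cycle is the height of that cycle with respect to $\widehat x$. For a vertical cycle it is the geometric intersection number. Both formulas are then the projection formula for heights, see \cite[section~2.3]{BGS94}.
\end{proof}

We will also need some classical facts on cycles of extreme dimension.

\begin{lem}\label{small}
\begin{enumerate}[{(1)}]
\item Every zero-cycle on an arithmetic variety is torsion.
\item Let $S$ be a connected smooth projective variety over a finite field. A numerically trivial $\R$-cycle on $S$ of dimension $0$, or of codimension at most $1$, is zero in $\CH^\ast_\R(S)$. The space $\CH^1_\R(S)$ is finite dimensional.
\item If moreover $n=\dim S\ge2$ and $H$ is ample, then $\deg(D^2H^{n-2})<0$ for every nonzero $D\in\CH^1_\R(S)$ with $\deg(DH^{n-1})=0$.
\end{enumerate}
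\end{lem}
\begin{proof}
In (1), a closed point lies on a horizontal curve, whose normalization has a finite class group. In (2), any two closed points lie on an irreducible curve. The claims follow from the theorem of the base and the finiteness of the group of rational points of an abelian variety over a finite field. Statement (3) is the geometric Hodge index theorem, combined with (2).
\end{proof}

\subsection{The Hodge index theorem for divisors}

We fix an ample arithmetic divisor $\widehat A$ on $X$, with underlying class $A$ and K\"ahler form $\Omega=\omega(\widehat A)$. For $c\geq0$ we put $\widehat A_c=\widehat A+a(c)$, which is again ample and has the same curvature. The \emph{Arakelov-Chow space} $\bCH^q_\R(X)$ consists of the classes whose curvature is harmonic for $\Omega$. Multiplication by $\widehat A$ preserves these spaces. We write $\rho=\rk(\NS(X_K))$.

\begin{prop}\label{div}
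\begin{enumerate}[{(1)}]
\item Let $Y$ be an arithmetic variety of relative dimension $m\ge1$, and let $H$ be an ample class on $Y$. Then $M^1(Y)$ is finite dimensional, and $\pair{y}{yH^{m-1}}<0$ for every nonzero $y\in M^1(Y)$.
\item One has $\dim M^1(X)=\rk(\alb(X_K)(K))+\sum_\p(f_\p-1)$ and $\dim\bCH^1_\R(X)=\dim M^1(X)+\rho+1$.
\item The form $\big<\widehat x,\widehat y\cdot\widehat A^{d-1}\big>$ on $\bCH^1_\R(X)$ is non-degenerate, with exactly one positive sign.
\end{enumerate}
\end{prop}
\begin{proof}
By Dirichlet's unit theorem, the kernel of $\zeta$ on $\bCH^1_\R(X)$ is the line spanned by $a(1)$. So (2) and the finiteness in (1) restate \cite[Theorem~3.10]{DG20}.

Moriwaki's theorem \cite[Theorem~2.2.5]{Mor13} says the following. If $\widehat D$ is an arithmetic $\R$-divisor with $\deg(D_KA_K^{d-1})=0$, then $\big<\widehat D^2,\widehat A^{d-1}\big>\le0$, and equality implies $D_K=0$ in $\CH^1_\R(X_K)$. Its integrability hypothesis is automatic for smooth metrics. Apply this on $Y$ to a flat lift of $y$. In case of equality $y$ is vertical. It is then a combination of fibers by Zariski's lemma \cite[Proposition~1.15]{DG20}, and so it is zero. This proves (1).

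For (3), the vector $a(1)$ is isotropic, and its orthogonal is the hyperplane $\deg(D_KA_K^{d-1})=0$. The form is negative semi-definite on this hyperplane. A null vector in it has $D_K=0$, so it is flat, and it is a multiple of $a(1)$ by (1). The claim follows.
\end{proof}

\section{Characterization of numerically trivial arithmetic \texorpdfstring{$\R$}{R}-cycles}

In this section we show that the numerical behaviour of a cycle of dimension one or of codimension two is governed by divisors on auxiliary varieties.

\begin{defin}
A class in $\hCH^q_\R(X)$ is \emph{numerically trivial} if it is orthogonal to $\hCH^{d+1-q}_\R(X)$. We say that $X$ has \emph{representable zero-cycles} if, for some embedding $\sigma\colon K\hookrightarrow\C$, the Albanese map is injective on the degree zero part of $\CH_0(X_\sigma)_\Q$.
\end{defin}

We assume until the end of the section that $X$ has representable zero-cycles.

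\begin{prop}\label{diag}
There are finitely many rational numbers $c_j$, regular integral projective $B$-schemes $W_j$ of dimension $d+1$, and $B$-morphisms $f_j,g_j\colon W_j\to X$ such that
\begin{equation}\label{id}
x=\sum_jc_j\,g_{j\ast}f_j^\ast x=\sum_jc_j\,f_{j\ast}g_j^\ast x
\end{equation}
for all $x$ in $\CH^\ast_\R(X)$ or in $H^\ast(X(\C),\R)$. Moreover, for each $j$ there are a regular integral projective $B$-scheme $S_j$, a surjection $h_j\colon W_j\to S_j$ and a morphism $u_j\colon S_j\to X$ of one of the following types:
\begin{enumerate}[{(I)}]
\item $f_j=u_j\circ h_j$ and $\dim S_j\le d$;
\item $g_j=u_j\circ h_j$, and $S_j$ is an arithmetic variety of dimension at most $2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T\subset X_K$ be a smooth complete intersection curve. Its Jacobian surjects onto $\alb(X_K)$, so $\CH_0(X_\sigma)_\Q$ is supported on $T_\sigma$. By \cite[Proposition~1]{BS83}, the diagonal of $X_K$ is rationally equivalent to the sum of a $\Q$-cycle on $D\times X_K$, for some divisor $D$, and a $\Q$-cycle on $X_K\times T$.

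Take closures in $X\times_BX$. By the localization sequence, the diagonal of $X$ is rationally equivalent to the sum of these closures and of a vertical $\Q$-cycle. Let $\Gamma$ be a component of this sum. Either its first projection $S$ has dimension at most $d$, which is automatic if $\Gamma$ is vertical, or its second projection $S$ is horizontal of dimension at most $2$. By \cite[Theorems~4.1 and~8.2]{dJ96}, there is a regular projective alteration $S_j\to S$. There is also a regular projective alteration $W_j$ of a component of $\Gamma\times_SS_j$ dominating $\Gamma$. We obtain
\begin{equation}\label{delta}
[\Delta_X]=\sum_jc_j\,(f_j,g_j)_\ast[W_j]\qquad\text{in }\CH_{d+1}(X\times_BX)_\Q\,.
\end{equation}

The scheme $X\times_BX$ may be singular, but Chern classes act on its Chow groups \cite[section~20.1]{Ful98}. Since $X$ is regular, each $x\in\CH^\ast_\R(X)$ is the Chern character of some $\xi\in K_0(X)_\R$, compatibly with pull-backs \cite{GS87}. Cap \eqref{delta} with the Chern character of the pull-back of $\xi$ by one projection, and push forward by the other. This gives \eqref{id}. In cohomology, \eqref{id} follows by restricting \eqref{delta} to the complex fibers.
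\end{proof}

Each $S_j$ is either an arithmetic variety or a smooth variety over a finite field. Apply the second equality in \eqref{id} to $H^2(X(\C))$. A term of type (I) factors through the $H^0$ of a variety, and a term of type (II) through the $H^2$ of a curve. Therefore $H^2(X(\C))$ has Hodge type $(1,1)$. By the Lefschetz theorems, \emph{$H^2$ and $H^{2d-2}$ are spanned by classes of cycles defined over $\overline K$}.

\begin{prop}\label{van}
\begin{enumerate}[{(1)}]
\item If $x\in M^d(X)$ is orthogonal to $M^1(X)$, then $x=0$.
\item If $x\in M^2(X)$ is orthogonal to $M^{d-1}(X)$, then $x=0$.
\item If $x\in V^2(X)$ is orthogonal to $V^{d-1}(X)$, then $x=0$.
\item The space $M^2(X)$ is finite dimensional.
\end{enumerate}
\end{prop}
\begin{proof}
We treat each term of \eqref{id} separately and drop the index $j$.

For (1) we use the first equality. In type (I), the class $u^\ast x$ has codimension $d$, so it is zero or a zero-cycle. If $S$ is vertical of dimension $d$, its degree is $\pair{x}{u_\ast[S]}=0$. In all cases $u^\ast x=0$ by Lemma~\ref{small}. In type (II), consider the one-cycle $y=h_\ast f^\ast x$, which is homologically trivial. If $\dim S=1$, this forces $y=0$. If $\dim S=2$, then $y\in M^1(S)$, and
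\[
\pair{y}{y}=\pair{x}{f_\ast h^\ast y}=0
\]
by Lemma~\ref{proj}. So $y=0$ by Proposition~\ref{div}.(1).

For the other claims we use the second equality, with $x\in M^2(X)$. The terms of type (II) vanish, since $u^\ast x=0$ by Lemma~\ref{small}.(1). A term of type (I) equals $c\,u_\ast y$, where $y=h_\ast g^\ast x$ has dimension $d-1$. Thus $y$ has codimension at most one in $S$.

Suppose that $S$ is vertical. Then $y$ lies in a finite dimensional space. For every $w$ of complementary dimension, $\deg(y\cdot w)=\pair{x}{g_\ast h^\ast w}$, and $g_\ast h^\ast w$ is vertical. In cases (2) and (3), $y$ is therefore numerically trivial, and so it is zero.

Suppose that $S$ is horizontal. Then $y$ is homologically trivial, so it is zero unless $\dim S=d$. In that case $y$ lies in the finite dimensional space $M^1(S)$, and this completes the proof of (4). For an ample class $H$ on $S$,
\[
\pair{y}{yH^{d-2}}=\pair{x}{g_\ast h^\ast(yH^{d-2})}.
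\]
The right-hand side vanishes in case (2). It also vanishes in case (3), where $y$ is vertical. Hence $y=0$ by Proposition~\ref{div}.(1).
\end{proof}

It remains to deal with the classes supported at infinity. For an $\R$-cycle $Z$ on $X_K$, let $\cl(Z)$ be the harmonic form on $X(\C)$ that represents it.

\begin{lem}\label{arch}
Let $q\in\{2,d\}$. Every flat class in $\hCH^q_\R(X)$ killed by $\zeta$ equals $a(\cl(Z))$ for some $\R$-cycle $Z$ of codimension $q-1$ on $X_K$. Such a class is numerically trivial only if $\cl(Z)=0$.
\end{lem}
\begin{proof}
The class is $a(\eta)$ with $dd^c\eta=0$, and we can take $\eta$ harmonic. Choose a finite Galois extension $F/K$ such that the geometrically integral subvarieties of $X_F$ span $H^{2q-2}$ at every embedding $\tau\colon F\hookrightarrow\C$. For such a subvariety $Z$ and real numbers $t=(t_\tau)_\tau$, let $\eta(Z,t)$ be the form equal to $\sum_{\tau|\sigma}t_\tau\cl(Z_\tau)$ on $X_\sigma$. These forms span the real harmonic forms of degree $2q-2$. Averaging under complex conjugation, we see that $\eta$ is a sum of forms $\eta(Z,t)$ with $t_\tau=t_{\bar\tau}$.

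Let $\xi\in O_F^\times$. It defines a unit on the closure of $Z$ in $X_{O_F}$. Its norm to the image of this closure in $X$ is a rational function with trivial divisor, and the corresponding principal arithmetic cycle is
\[
\Big(0,\big(-\textstyle\sum_{\tau|\sigma}\log|\tau(\xi)|^2\,\delta_{Z_\tau}\big)_\sigma\Big).
\]
So $a(\eta(Z,t))=0$ for $t_\tau=\log|\tau(\xi)|^2$. By Dirichlet's unit theorem, the same holds whenever $\sum_\tau t_\tau=0$. We may therefore take $t$ constant. Then $\eta(Z,t)$ is a multiple of the class of the push-forward of $Z$ to $X_K$, which proves the first claim.

For a cycle $Z$ on $X_K$, \eqref{aeta} gives $\pair{a(\cl(Z))}{\widehat w}=\frac12[K:\Q]\deg(Z\cdot w_K)$. If this vanishes for all $\widehat w$, then $Z$ is numerically trivial on $X_K$, and hence on $X_{\overline K}$ by taking traces. Since $H^2$ and $H^{2d-2}$ are algebraic, Poincar\'e duality gives $\cl(Z)=0$.
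\end{proof}

\begin{thm}\label{num}
Suppose that $X$ has representable zero-cycles. Every numerically trivial class in $\hCH^d_\R(X)$ or in $\hCH^2_\R(X)$ is zero.
\end{thm}
\begin{proof}
Pairing such a class $\widehat x$ with all the $a(\eta)$ shows that it is flat. Then $\zeta(\widehat x)=0$ by Proposition~\ref{van}, and $\widehat x=0$ by Lemma~\ref{arch}.
\end{proof}

\begin{cor}\label{lef}
Suppose that $X$ has representable zero-cycles. The pairing $\hCH^1_\R(X)\times\hCH^d_\R(X)\to\R$ is non-degenerate in both arguments. For every ample $\widehat A$, multiplication by $\widehat A^{d-1}$ induces isomorphisms
\[
\hCH^1_\R(X)\simeq\hCH^d_\R(X)\qquad\text{and}\qquad\bCH^1_\R(X)\simeq\bCH^d_\R(X)\,.
\]
\end{cor}
\begin{proof}
The first claim combines Theorem~\ref{num} with \cite[Theorem~2.6]{DG20}.

Every arithmetic divisor class is the sum of an Arakelov class and of some $a(\varphi)$, where $\varphi$ has mean zero on each complex fiber. Such an $a(\varphi)$ is orthogonal to $\bCH^d_\R(X)$. By Theorem~\ref{num}, the second map in
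\[
\bCH^1_\R(X)\longrightarrow\bCH^d_\R(X)\longrightarrow\bCH^1_\R(X)^\vee
\]
is therefore injective. The composite is bijective by Proposition~\ref{div}.(3), so both maps are bijective.

The quotient of $\hCH^1_\R(X)$ by $\bCH^1_\R(X)$ is the space of functions $\varphi$ as above. The quotient of $\hCH^d_\R(X)$ by $\bCH^d_\R(X)$ is the space of exact top degree forms of real type. The induced map is $\varphi\mapsto dd^c\varphi\wedge\Omega^{d-1}$. It is a multiple of the Laplacian, and so it is bijective.
\end{proof}

\begin{rem}\label{sharp}
The same result in codimension three would have strong consequences. Let $Y\subsetneq\mathbb P^d_{\mathbb F_p}$ be a smooth subvariety, and let $X$ be the blow-up of $\mathbb P^d_{\mathbb Z}$ along $Y$. Let $\iota\colon E\to X$ be the exceptional divisor, with projection $\pi\colon E\to Y$. The map $\iota_\ast\pi^\ast\colon\CH^2_\R(Y)\to\CH^3_\R(X)$ is injective. It sends numerically trivial cycles to vertical cycles that are orthogonal to all arithmetic classes. So (C1) for regular models of projective spaces implies Beilinson's conjecture that, over a finite field, numerically trivial cycles of codimension two are torsion.
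\end{rem}

\section{The Hodge index theorem on a fiber}

In this section $d\geq3$, and we make no assumption on zero-cycles. We fix a prime $\p\neq(0)$ and denote by $V^2_\p\subseteq V^2(X)$ the span of the cycles contained in $X_\p$. Our goal is the analogue of Zariski's lemma in codimension two.

\begin{thm}\label{local}
Let $x\in V^2_\p$ satisfy $\pair{x}{A^{d-2}Y}=0$ for every irreducible component $Y$ of $X_\p$. Then
\[
\pair{x}{xA^{d-3}}\ge0\,,
\]
and equality holds if and only if $x$ is orthogonal to $V^{d-1}(X)$.
\end{thm}

\subsection{Semistable fibers}\label{ss}

Let $W$ be an arithmetic variety of relative dimension $m\ge3$, with geometrically integral generic fiber over a number field $K'$. Consider finitely many closed fibers of $W\to\spec O_{K'}$, and assume that they are strictly semistable. Let $(Y_i)_{i\in I}$ be their irreducible components, and let $V\subseteq V^2(W)$ be the span of the cycles contained in them.

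The \emph{dual graph} has vertex set $I$, and one edge $e$ for each connected component $Y_e$ of an intersection $Y_i\cap Y_j$ with $i\ne j$. Its connected components correspond to the chosen fibers. We orient each edge and call its ends $e^+$ and $e^-$. For $c\in\R^I$ we put $E_c=\sum_ic_iY_i$ and $(\delta c)_e=c_{e^+}-c_{e^-}$.

Let $H$ be an ample $\Q$-class on $W$. We put $w_e=\deg(H^{m-1}Y_e)>0$ and $Q_H(y,y')=\pair{y}{y'H^{m-3}}$, and we abbreviate $Q_H(y,y)$ to $Q_H(y)$.

Each $y\in V$ is the push-forward of a family $D=(D_i)_i$ with $D_i\in\CH^1_\R(Y_i)$. Put $\partial_eD=(D_{e^+}-D_{e^-})|_{Y_e}$. Since the fibers are reduced and torsion in $\Pic(W)$, we have $Y_i|_{Y_i}=-\sum_{j\neq i}Y_j|_{Y_i}$. It follows that
\begin{equation}\label{Qss}
Q_H(y)=-\sum_e\deg\left((\partial_eD)^2H^{m-3}\right),\qquad Q_H(HE_c)=-\sum_ew_e(\delta c)_e^2\,.
\end{equation}

\begin{lem}\label{sslem}
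For every $y\in V$ there is $c\in\R^I$ such that $Q_H(y-HE_c)\ge0$.
\end{lem}
\begin{proof}
Give the space of real functions on the edges the scalar product $\sum_ew_e\lambda_e\mu_e$, and let $\mathcal Z$ be the orthogonal complement of the image of $\delta$. For $\lambda\in\mathcal Z$ define
\[
T_i(\lambda)=\sum_{e^+=i}\lambda_eY_e-\sum_{e^-=i}\lambda_eY_e\ \in\CH^1_\R(Y_i)\,.
\]
The family $T(\lambda)$ pushes forward to zero on $W$. The condition $\lambda\in\mathcal Z$ says that $\deg(T_i(\lambda)H^{m-1})=0$ for all $i$. By Lemma~\ref{small}.(3), the form $\beta(D,D')=\sum_i\deg(D_iD_i'H^{m-2})$ is negative definite on $T(\mathcal Z)$.

We can therefore represent $y$ by a family $D$ which is $\beta$-orthogonal to $T(\mathcal Z)$. This means that
\[
\sum_e\lambda_e\deg(\partial_eD\cdot H^{m-2})=0\qquad\text{for all }\lambda\in\mathcal Z\,.
\]
So there is $c\in\R^I$ with $\deg(\partial_eD\cdot H^{m-2})=w_e(\delta c)_e$ for all $e$. The class $y-HE_c$ is represented by $D'_i=D_i-c_iH$, and $\deg(\partial_eD'\cdot H^{m-2})=0$ for all $e$. We conclude by \eqref{Qss} and Lemma~\ref{small}.(3) on each $Y_e$.
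\end{proof}

For $y\in V$ put $b_i(y)=\pair{y}{H^{m-2}Y_i}$. The sum of these numbers over a connected component of the graph is zero. Hence the \emph{energy}
\begin{equation}\label{energy}
\mathcal E_H(y)=\max_{c\in\R^I}\Big(-2\sum_ic_ib_i(y)-\sum_ew_e(\delta c)_e^2\Big)=\max_{c\in\R^I}Q_H(y-HE_c)-Q_H(y)
\end{equation}
is finite, and it is a positive semi-definite quadratic form on $V$. Lemma~\ref{sslem} says that \emph{the quadratic form $Q_H+\mathcal E_H$ is positive semi-definite}.

\subsection{Arbitrary fibers}

To obtain the equality case of Theorem~\ref{local} we need the inequality on all horizontal subvarieties, including the singular ones. For $x\in V^2_\p$ and an integral horizontal subscheme $Z\subseteq X$ of relative dimension $m\ge3$, we put
\[
q_x(Z)=\pair{x}{xA^{m-3}Z}.
\]

\begin{prop}\label{sub}
Suppose that $\pair{x}{A^{m-2}Y}=0$ for every irreducible component $Y$ of $Z_\p$. Then $q_x(Z)\ge0$. If $q_x(Z)=0$, then $\pair{x}{A^{m-3}Y}=0$ for every integral $Y\subset Z_\p$ of dimension $m-1$.
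\end{prop}
\begin{proof}
By \cite[Theorem~8.2]{dJ96} there is an alteration $W\to Z$ such that $W$ is an arithmetic variety over some $O_{K'}$, with geometrically integral generic fiber and strictly semistable fibers. Let $f\colon W\to X$ be the induced map. We use the notation of subsection~\ref{ss} for the fibers above $\p$. The class $x'=f^\ast x$ vanishes outside these fibers, so it belongs to $V$. Put
\[
k_i=m-\dim f(Y_i)\,,\qquad\kappa_i=\max(k_i,1)\,.
\]

\emph{Paths in the dual graph.} Let $W\xrightarrow{\nu}Z'\to Z$ be the Stein factorization. The scheme $Z'$ is normal and finite over $Z$, and $\nu$ is birational with connected fibers. Let $z\in Z'$ lie above $\p$. Any two components meeting $\nu^{-1}(z)$ are joined by a path along which each $Y_e$ meets $\nu^{-1}(z)$. Along such a path, $\dim f(Y_e)\ge\dim\overline{\{z\}}$.

Take first for $z$ the generic point of $\nu(Y_i)$. It lies on a component of a fiber of $Z'$, and this component is the image of some $Y_j$ with $k_j=0$. So $i$ is joined to $j$ by edges with $\dim f(Y_e)\ge m-k_i$.

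Next, the fibers of $Z'\to\spec O_{K'}$ are connected, and the completed local rings of $Z'$ are domains. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme~2.1]{SGA2}, these fibers are connected in codimension one. Taking for $z$ the generic points of the $(m-1)$-dimensional intersections of their components, we see that the vertices $j$ with $k_j=0$ in a given fiber are joined by edges with $\dim f(Y_e)\ge m-1$.

Fix in each connected component of the graph a base vertex $j$ with $k_j=0$. We have shown that
\begin{equation}\label{path}
\text{each vertex $i$ is joined to its base vertex by edges with }\dim f(Y_e)\ge m-\kappa_i\,.
\end{equation}

\emph{A bound on the energy.} Put $L=f^\ast A$, choose an ample class $H$ on $W$, and let $H_t=L+tH$ for rational $t\in(0,1]$. We write $Q_t$, $\mathcal E_t$, $b_i$ and $w_e$ for the objects attached to $H_t$, and $C$ for positive constants independent of $t$. We have $w_e\ge C^{-1}t^{\,m-1-\dim f(Y_e)}$, so $w_e\geq C^{-1}t^{\kappa_i-1}$ along the path in \eqref{path}. If $c$ vanishes at the base vertices, it follows that $c_i^2\le Ct^{1-\kappa_i}\sum_ew_e(\delta c)_e^2$. Then \eqref{energy} gives
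\begin{equation}\label{bound}
\mathcal E_t(y)\le C\sum_ib_i(y)^2\,t^{1-\kappa_i}\qquad\text{for all }y\in V\,.
\end{equation}

\emph{The inequality.} Expand $b_i(x')$ in powers of $t$. The coefficient of $t^r$ is a multiple of $\pair{x}{A^{m-2-r}f_\ast(H^rY_i)}$. The cycle $f_\ast(H^rY_i)$ has dimension $m-r$ and is supported on $f(Y_i)$,so it vanishes if $r<k_i$. If $k_i=0$, the constant term vanishes by hypothesis. Thus $b_i(x')=O(t^{\kappa_i})$, and $\mathcal E_t(x')=O(t^2)$ by \eqref{bound}. Therefore
\[
0\le\lim_{t\to0}\,(Q_t+\mathcal E_t)(x')=\deg(W/Z)\,q_x(Z)\,.
\]

\emph{The equality case.} Suppose that $q_x(Z)=0$. Let $Y\subset Z_\p$ be integral of dimension $m-1$, and choose an integral $Y'\subset W$ of the same dimension mapping onto it. Let $I_2$ be the set of vertices with $k_i=2$. For $c$ supported on $I_2$, the computation leading to \eqref{Qss} gives
\[
\pair{HE_c}{L^{m-2}E_c}=-\sum_e\deg(HL^{m-2}Y_e)\,(\delta c)_e^2\,.
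\]
The weights in this sum are non-negative, and they are positive when $\dim f(Y_e)\ge m-2$. By \eqref{path}, this form in $c$ is negative definite. So we can choose $c$ supported on $I_2$ such that $y=Y'+HE_c$ satisfies
\[
\pair{y}{L^{m-2}Y_i}=0\qquad\text{for all }i\in I_2\,.
\]
Then $b_i(y)=O(t)$ for $k_i=2$. For $k_i\ge3$ we have $b_i(y)=O(t^{k_i-2})$, because $L^rY_i=0$ for $r>m-k_i$. For $k_i\le1$ the number $b_i(y)$ is bounded. By \eqref{bound}, $\mathcal E_t(y)$ is bounded as $t\to0$.

Both $\mathcal E_t$ and $Q_t+\mathcal E_t$ are positive semi-definite, tend to zero at $x'$ and are bounded at $y$. By the Cauchy-Schwarz inequality, both associated bilinear forms tend to zero at $(x',y)$. Hence
\[
0=\lim_{t\to0}Q_t(x',y)=\pair{x}{A^{m-3}f_\ast y}.
\]
Finally $f_\ast(HE_c)=0$ for dimension reasons, so $f_\ast y$ is a positive multiple of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
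The inequality is Proposition~\ref{sub} for $Z=X$. If $x$ is orthogonal to $V^{d-1}(X)$, equality is clear. Conversely, suppose that $q_x(X)=0$, and consider the following statements.
\begin{enumerate}
\item[$(a_m)$] $\pair{x}{A^{m-2}Y}=0$ for every integral $Y\subseteq X_\p$ of dimension $m$.
\item[$(b_m)$] $q_x(Z)=0$ for every integral horizontal $Z\subseteq X$ of relative dimension $m$.
\end{enumerate}
We know $(a_d)$ and $(b_d)$, and we want $(a_2)$. Assume $(a_m)$ and $(b_m)$ for some $m\ge3$.

Let $Y\subset X_\p$ be integral of dimension $m-1$. It lies in an integral horizontal subscheme of relative dimension $m$. To find one, complete the residue characteristic to a system of parameters at the generic point of $Y$, and cut by $d-m$ of the new parameters. So Proposition~\ref{sub} gives $(a_{m-1})$.

Now let $m\ge4$, and let $Z$ be integral and horizontal of relative dimension $m-1$. Choose an integral horizontal $Z_1\supset Z$ of relative dimension $m$. By prime avoidance, some power $A^{\otimes n}$ has a section $s$ on $Z_1$ that vanishes on $Z$ and on no component of $(Z_1)_\p$. Write $\sum_jn_jZ^{(j)}$ for the horizontal part of $\divi(s)$. The vertical part lies over other primes, so
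\[
\sum_jn_j\,q_x(Z^{(j)})=n\,q_x(Z_1)=0\,.
\]
Each term is non-negative by $(a_{m-1})$ and Proposition~\ref{sub}. Hence $q_x(Z)=0$, which is $(b_{m-1})$. Descending induction gives $(a_2)$.
\end{proof}

\section{The second Arakelov-Chow space, its dimension and its signature}

We assume again that $X$ has representable zero-cycles. We write $M^2(X_K)$ for the homologically trivial part of $\CH^2_\R(X_K)$, so that $M^2(X_K)=M^2(X)/V^2(X)$.

\subsection{The Shioda-Tate formula in codimension two}

Let $C$ be a smooth projective curve over $K$, possibly disconnected, with Jacobian $J$. We identify $J(K)_\R$ with $\Pic^0(C)_\R$, see \cite[Lemma~3.9]{DG20}. We also identify the first homology of $J$ with $H^1(C)$, where cohomology is taken at a fixed embedding of $K$.

\begin{lem}\label{jac}
There are such a curve $C$, a class $\Gamma\in\CH^2(C\times X_K)_\Q$ and an abelian subvariety $J_1\subseteq J$ over $K$ such that the sequences
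\[
0\to H_1(J_1,\Q)\to H^1(C,\Q)\xrightarrow{\Gamma_\ast}H^3(X_K,\Q)\to0\,,\qquad0\to J_1(K)_\R\to J(K)_\R\xrightarrow{\Gamma_\ast}M^2(X_K)\to0
\]
are exact.
\end{lem}
\begin{proof}
Let $S$ be the disjoint union of the generic fibers of the horizontal $S_j$ of type (I) and of dimension $d$, with its map $u\colon S\to X_K$. The other terms in the second equality of \eqref{id} act trivially on $H^3(X_K)$ and on $M^2(X_K)$. So there is a correspondence $\alpha$ from $X_K$ to $S$, mapping these two spaces to $H^1(S)$ and $\Pic^0(S)_\R$, with $u_\ast\circ\alpha_\ast=\mathrm{id}$ on both.

Every abelian variety over $K$ is a quotient of a Jacobian. We can thus choose $C$ and a $\Q$-divisor on $C\times S$ inducing a surjection from $J$ onto the Picard variety of $S$. Let $\Gamma$ be the push-forward of this divisor to $C\times X_K$. Both maps $\Gamma_\ast$ are onto, since a surjection of abelian varieties splits up to isogeny.

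A multiple of $\alpha\circ\Gamma$ induces a homomorphism from $J$ to the Picard variety of $S$. Let $J_1$ be the identity component of its kernel. The sequences are exact because $\alpha_\ast$ is injective on $H^3(X_K)$ and on $M^2(X_K)$.
\end{proof}

We put $\mathrm J^2=J/J_1$. The numbers $\rho_2$ and $\nu_\p$ were defined after \eqref{introST}.

\begin{thm}[Shioda-Tate formula in codimension two]\label{ST}
Suppose that $X$ has representable zero-cycles. Then $\bCH^2_\R(X)$ is finite dimensional, and
\[
\dim\big(\bCH^2_\R(X)\big)=\rk\big(\mathrm J^2(K)\big)+\rho_2+\rk(\NS(X_K))+\sum_{\p\neq(0)}\nu_\p\,.
\]
\end{thm}
\begin{proof}
The map $\zeta\colon\bCH^2_\R(X)\to\CH^2_\R(X)$ is onto. Its kernel consists of flat classes, so it has dimension $\rho$ by Lemma~\ref{arch}. The quotient $\CH^2_\R(X)/M^2(X)$ has dimension $\rho_2$. The quotient $M^2(X)/V^2(X)$ has dimension $\rk(\mathrm J^2(K))$ by Lemma~\ref{jac}.

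By Proposition~\ref{van}.(3), a vertical cycle is zero in $V^2(X)$ exactly when it is orthogonal to all vertical $2$-cycles. Different fibers are orthogonal, so $\dim V^2(X)=\sum_\p\nu_\p$. This is finite by Proposition~\ref{van}.(4).
\end{proof}

\subsection{The arithmetic Hodge index theorem}

From now on $d\geq3$. The \emph{index} of a real quadratic form is the largest dimension of a negative definite subspace. We first consider homologically trivial cycles.

\begin{prop}\label{homtriv}
The form $Q(x,y)=\pair{x}{yA^{d-3}}$ on $M^2(X)$ is non-degenerate, and its index is $\dim M^1(X)$.
\end{prop}
\begin{proof}
Take $C$ and $\Gamma$ as in Lemma~\ref{jac}, and let $\mathcal C$ be a regular projective model of $C$. Choose regular alterations of the closures of the components of $\Gamma$ in $\mathcal C\times_BX$. Pull-back and push-forward through them give maps
\[
\Gamma_\ast\colon M^1(\mathcal C)\to M^2(X)\,,\qquad\Gamma^\ast\colon M^{d-1}(X)\to M^1(\mathcal C)\,,
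\]
which extend the usual ones on the generic fibers. By Lemma~\ref{proj} they are adjoint and preserve vertical classes.

By \cite{Fal84,Hri85}, each $D\in J(K)_\R$ has a unique lift to $M^1(\mathcal C)$ orthogonal to $V^1(\mathcal C)$, which we still call $D$. The pairing of these lifts is the opposite of the N\'eron-Tate pairing $(\;,\,)_{\mathrm{NT}}$, suitably normalized. The space $M^2(X)$ is the sum of $\Gamma_\ast J(K)_\R$ and of the $V^2_\p$, and these subspaces are mutually orthogonal for $Q$. Moreover
\begin{equation}\label{NT}
Q(\Gamma_\ast D,\Gamma_\ast D')=-(D,\phi D')_{\mathrm{NT}}\,,
\end{equation}
where $\phi\in\mathrm{End}(J)_\Q$ is induced by the correspondence $\Gamma^\ast\circ A^{d-3}\circ\Gamma_\ast$. It is symmetric for the Rosati involution.

\emph{The index.} A multiple of $A^{d-2}\circ\Gamma_\ast$ induces a homomorphism $J\to\alb(X_K)$. Let $J_0$ be the identity component of its kernel, and let $\varepsilon\in\mathrm{End}(J)_\Q$ be the symmetric projector onto $J_0$. If $\theta\in H^{1,0}(C)$ lies in $H_1(J_0,\C)$, then $\Gamma_\ast\theta$ is a primitive class of type $(2,1)$. The Hodge-Riemann relations give
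\[
i\int_C\phi\theta\wedge\overline\theta=i\int_{X}\Gamma_\ast\theta\wedge\overline{\Gamma_\ast\theta}\wedge\Omega^{d-3}\le0\,,
\]
whereas $i\int_C\theta\wedge\overline\theta>0$ for $\theta\neq0$. So the symmetric endomorphism $\varepsilon\phi\varepsilon$ has no positive eigenvalue. It is self-adjoint for the N\'eron-Tate pairing, and \eqref{NT} shows that $Q$ is positive semi-definite on $\Gamma_\ast J_0(K)_\R$. Therefore the index of $Q$ on $\Gamma_\ast J(K)_\R$ is at most $\rk(\alb(X_K)(K))$.

On $V^2_\p$, the hypothesis of Theorem~\ref{local} imposes at most $f_\p-1$ linear conditions, because the full fiber is zero in $\CH^1_\R(X)$. So the index there is at most $f_\p-1$. By Proposition~\ref{div}.(2), the index of $Q$ is at most $\dim M^1(X)$. Equality holds because $A\cdot M^1(X)$ is negative definite of this dimension, by Proposition~\ref{div}.(1).

\emph{The kernel.} Let $x=\Gamma_\ast D+v$ be in the kernel of $Q$, with $v$ vertical. Then $\phi D=0$ by \eqref{NT}. In cohomology $\Gamma_\ast$ maps onto $H^3$, so $\Gamma^\ast$ is injective on $H^{2d-3}$. By the hard Lefschetz theorem, $\phi$ and $\Gamma_\ast$ have the same kernel on $H^1(C)$. Hence $D\in J_1(K)_\R$, and $x$ is vertical by Lemma~\ref{jac}.

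Write $x=\sum_\p x_\p$ with $x_\p\in V^2_\p$. Each $x_\p$ is $Q$-orthogonal to $V^2_\p$, which contains $x_\p$ and the classes $AY$ for the components $Y$ of $X_\p$. By Theorem~\ref{local}, $x_\p$ is orthogonal to $V^{d-1}(X)$. So $x=0$ by Proposition~\ref{van}.(3).
\end{proof}

The next lemma handles the non-harmonic part of the curvature. It is the case of codimension two of a reduction due to K\"unnemann \cite{Kue95}, and we include the proof.

\begin{lem}\label{kahler}
Let $\eta$ be a smooth real $(1,1)$-form on $X(\C)$ that is $L^2$-orthogonal to the kernel of $dd^c$. If $dd^c\eta\wedge\Omega^{d-2}=0$ and $\eta\ne0$, then $\int\eta\wedge dd^c\eta\wedge\Omega^{d-3}>0$.
\end{lem}
\begin{proof}
The form $\eta$ is orthogonal to harmonic forms and to the images of $\partial$ and $\bar\partial$. In particular $\bar\partial^\ast\eta=0$. Let $\Lambda$ be the contraction with $\Omega$. For a smooth real function $\varphi$,
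\[
0=\frac1{(d-2)!}\int\eta\wedge dd^c\varphi\wedge\Omega^{d-2}=(\Lambda\eta,\Lambda dd^c\varphi)_{L^2}-(\eta,dd^c\varphi)_{L^2}=(\Lambda\eta,\Lambda dd^c\varphi)_{L^2}\,.
\]
So $\Lambda\eta$ is locally constant. It is zero because $\eta$ is orthogonal to $\Omega$ on each component. The identity $[\Lambda,\partial]=i\bar\partial^\ast$ now shows that $\partial\eta$ is a primitive form of type $(2,1)$. It is nonzero, since otherwise $dd^c\eta=0$. By Stokes' theorem and the pointwise Hodge-Riemann relations,
\[
\int\eta\wedge dd^c\eta\wedge\Omega^{d-3}=-\frac{i}{2\pi}\int\partial\eta\wedge\overline{\partial\eta}\wedge\Omega^{d-3}>0\,.\qedhere
\]
\end{proof}

\begin{thm}[arithmetic Hodge index theorem in codimension two]\label{hodge}
Suppose that $X$ has representable zero-cycles and relative dimension $d\ge3$, and let $\widehat A$ be an ample arithmetic divisor. There is $c_0\ge0$ such that, for all $c\ge c_0$ and all nonzero $\widehat x\in\hCH^2_\R(X)$ with $\widehat x\cdot\widehat A_c^{d-2}=0$,
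\[
\pair{\widehat x^2}{\widehat A_c^{d-3}}>0\,.
\]
In particular, multiplication by $\widehat A_c^{d-3}$ is injective on $\hCH^2_\R(X)$. One can take $c_0=0$ if every $z\in\CH^2_\R(X_K)$ such that $zA_K^{d-3}$ is homologically trivial is itself homologically trivial. This is always the case for $d=3$.
\end{thm}
\begin{proof}
Put $Q_c(\widehat x,\widehat y)=\big<\widehat x,\widehat y\cdot\widehat A_c^{d-3}\big>$. By \eqref{aeta},
\begin{equation}\label{Qc}
Q_c(\widehat x,\widehat y)=Q_0(\widehat x,\widehat y)+\frac{c(d-3)}2\int\omega(\widehat x)\wedge\omega(\widehat y)\wedge\Omega^{d-4}\,,
\end{equation}
where the last term is absent for $d=3$. We first compute the signature of $Q_c$ on the finite dimensional space $\bCH^2_\R(X)$.

Let $N$ be the kernel of $\zeta$ on $\bCH^2_\R(X)$. By Lemma~\ref{arch} it has dimension $\rho$ and consists of the classes $a(\cl(D))$, for $\R$-divisors $D$ on $X_K$. We have
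\[
Q_c(a(\cl(D)),\widehat x)=\tfrac12[K:\Q]\deg(D\cdot x_KA_K^{d-3})\,.
\]
So $N$ is totally isotropic. Taking $x_K=A_KD'$ and using the geometric Hodge index theorem, we see that $N$ meets the kernel of $Q_c$ trivially. It follows that $\bCH^2_\R(X)$ is isometric to the orthogonal sum of $\rho$ hyperbolic planes and of $N^\perp/N$. The space $N^\perp$ does not depend on $c$. It consists of the Arakelov classes with $\omega(\widehat x)\wedge\Omega^{d-3}=0$.

The flat classes form a subspace of $N^\perp/N$ isomorphic to $M^2(X)$, on which $Q_c$ is the non-degenerate form $Q$ of Proposition~\ref{homtriv}. Its orthogonal complement $P$ does not depend on $c$, by \eqref{Qc}. The curvature embeds $P$ in the space of primitive harmonic $(2,2)$-forms. In particular $P=0$ under the last hypothesis of the theorem. If $P\ne0$, then $d\ge4$, and the integral in \eqref{Qc} is positive definite on $P$ by the Hodge-Riemann relations. Choose $c_0\geq0$ such that $Q_c$ is positive definite on $P$ for all $c\ge c_0$.

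For such $c$, the form $Q_c$ is non-degenerate on $\bCH^2_\R(X)$, and its index is
\[
\rho+\dim M^1(X)=\dim\bCH^1_\R(X)-1\,.
\]
By Proposition~\ref{div}.(3) applied to $\widehat A_c$, the subspace $\widehat A_c\cdot\bCH^1_\R(X)$ is non-degenerate and has the same index. Hence \emph{$Q_c$ is positive definite on the orthogonal complement of this subspace}.

Now let $\widehat x$ be as in the statement. By the $dd^c$-lemma, $\omega(\widehat x)=\theta+dd^c\eta$ with $\theta$ harmonic and $\eta$ orthogonal to the kernel of $dd^c$. The form $\eta$ is unique, and so it is of real type. Then $\overline x=\widehat x-a(\eta)$ is an Arakelov class. Since $\eta$ is orthogonal to harmonic forms, $a(\eta)$ is $Q_c$-orthogonal to $\bCH^2_\R(X)$.

The hypothesis $\widehat x\cdot\widehat A_c^{d-2}=0$ therefore implies that $\overline x$ is $Q_c$-orthogonal to $\widehat A_c\cdot\bCH^1_\R(X)$. Taking curvatures and separating the harmonic and exact parts, it also implies $dd^c\eta\wedge\Omega^{d-2}=0$. Finally,
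\[
Q_c(\widehat x,\widehat x)=Q_c(\overline x,\overline x)+\frac12\int\eta\wedge dd^c\eta\wedge\Omega^{d-3}\,.
\]
Both terms are non-negative, the second by Lemma~\ref{kahler}. They vanish together only if $\overline x=0$ and $\eta=0$.
\end{proof}

\begin{cor}\label{low}
Suppose that $X$ has representable zero-cycles. If $d\le3$, then \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold in every codimension and for every ample arithmetic divisor. If $d=4$, then \textup{(C3)} holds in every codimension for $\widehat A_c$, as soon as $c$ is large enough.
\end{cor}
\begin{proof}
The case $q=0$ is \cite[Theorem~1.(i)]{GS94}, together with $\widehat{\deg}(\widehat A^{d+1})>0$. For $q=1$, (C1) and (C2) are Corollary~\ref{lef}. For (C3), write $\widehat x=\overline x+a(\varphi)$ with $\overline x$ an Arakelov class and $\varphi$ of mean zero. The two summands are orthogonal. The first is orthogonal to $\widehat A$, so it has negative square by Proposition~\ref{div}.(3) unless it is zero. The same holds for the second by Stokes' theorem. For $q=2$, (C3) is Theorem~\ref{hodge}. If $d=3$ and $q=2$, then (C1) is Theorem~\ref{num} and (C2) is trivial.
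\end{proof}

We end with three families of examples. In each of them $X$ is an arbitrary regular projective model.

\begin{exa}[surfaces and uniruled threefolds]
Corollary~\ref{low} applies to rational, ruled, Enriques and bielliptic surfaces, and to elliptic surfaces with $p_g=0$ \cite{BKL76}. By \cite{OAI26} it also applies to the surfaces of general type with $p_g=0$, such as fake projective planes. The maximal rationally connected fibration \cite[IV.5]{Kol96} induces an isomorphism on $\CH_0$ with rational coefficients. With \cite{OAI26}, the corollary thus covers every uniruled threefold with $h^{2,0}=0$.
\end{exa}

\begin{exa}[Fano complete intersections]
Let $X_K$ be a smooth Fano complete intersection in a projective space, with $d\ge5$. Then $H^3=0$ and $\rho=\rho_2=1$, so
\[
\dim\big(\bCH^2_\R(X)\big)=2+\sum_{\p\ne(0)}\nu_\p\,,
\]
and the Hodge index theorem in codimension two holds for every ample arithmetic divisor.
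\end{exa}

\begin{exa}[cubic hypersurfaces]
If $X_K$ is a smooth cubic threefold, then $\mathrm J^2$ has dimension five and
\[
\dim\big(\bCH^2_\R(X)\big)=\rk\big(\mathrm J^2(K)\big)+2+\sum_{\p\ne(0)}\nu_\p\,.
\]
The intersection form on this space is non-degenerate, of index $1+\sum_\p(f_\p-1)$. If $X_K$ is a smooth cubic fourfold, then (C3) holds in every codimension once the metric is scaled, although $H^4$ has a nonzero part of type $(3,1)$.
\end{exa}

\end{document}
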